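# Spline estimators are locally minimax for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article gives a finite-sample local theory of smoothing and penalized splines that needs no regularity of the design. The observation points may have gaps, ties and clusters at any number of scales, and the estimation point may lie at the boundary or outside the range of the data. A local bandwidth is introduced that extends Silverman's formula to all designs. If the knot spacing is below a fixed fraction of this bandwidth, the effective kernel decays exponentially in the local degrees of freedom, and the bias is controlled by the Bayesian standard error. As a consequence, a spline with penalty order $q$ attains, up to a design-free constant, the pointwise minimax risk of the given design over Hölder classes of order $q-1<s\le q$. For smoothing splines this fails for every other $s$. For $s=q-1/2$, one smoothing parameter is optimal at all points and for all designs. Confidence intervals, confidence bands and the choice of parameters are also treated.

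## 1. Introduction

Let the pairs $(x_i,Y_i)$ follow the regression model
$$
Y_i=f(x_i)+\epsilon_i\qquad(i=1,\dots,N),\tag{1}
$$
with fixed $x_i\in[0,1]$ and uncorrelated errors of mean zero and variance $\sigma^2>0$. A spline estimator of $f$ is a weighted sum of the $Y_i$. Its weights come from a global minimization, so their local behaviour is not evident.

The usual remedy is to approximate the weights by an equivalent kernel. For smoothing splines this was done by Silverman (1984), Messer and Goldstein (1993), Nychka (1995) and Eggermont and LaRiccia (2006). Local properties of regression splines were obtained by Huang (2003), and those of penalized splines by Claeskens et al. (2009), Wang et al. (2011) and Xiao (2019). Schwarz and Krivobokova (2016) derived a single equivalent kernel for all three estimators with equidistant data and knots. They single out unequal spacing and the boundary as the two remaining issues. All these results require the design to be equidistant or close to a density that is bounded away from zero. Conditions of this type also underlie the pointwise theory of Gaussian process and kernel ridge regression (Yang et al., 2017; Hou and Li, 2026).

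Much less is known without such a density. Smoothing splines are minimax among linear estimators over Sobolev balls (Li, 1982), but that Hilbert space argument does not apply to Hölder classes. For these classes, nearly minimax linear estimators exist for each design and can be found by solving an optimization problem at each point (Donoho, 1994). Gaïffas (2005) obtained local rates for regularly varying design densities. Schmidt-Hieber and Zamolodtchikov (2024) showed that least squares over Lipschitz functions is locally rate optimal for designs with a doubling property.

The aim of this article is to remove the design assumption from the local theory of splines. We show that the ordinary spline estimator is local, and pointwise minimax up to a constant, for every design. The proof represents the smoothing problem as an average of interpolation problems with random knots. This makes available the theorem of Shadrin (2001), which holds for all knot sequences.

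## 2. Model and equivalent kernels

Fix integers $1\le q\le p$. The only condition on the design is that it has at least $q$ distinct points, which is needed for the estimator to be unique. Throughout, $c$ and $C$ are positive constants that depend only on $p$ and $q$ and may change from line to line.

Let $\mathcal H$ be the Sobolev space of functions on $[0,1]$ with square integrable $q$th derivative. For arbitrary knots $0=\tau_0<\dots<\tau_K=1$, let $\mathcal S(p;\tau)$ be the space of $C^{p-1}$ splines of degree $p$. For $\lambda>0$, the penalized spline $\hat f$ minimizes
$$
\frac1N\sum_{i=1}^N\{Y_i-u(x_i)\}^2+\lambda\int_0^1\{u^{(q)}(t)\}^2dt\tag{2}
$$
over $u\in\mathcal S(p;\tau)$. The smoothing spline minimizes (2) over $\mathcal H$.

Put $\mu=(N\lambda)^{-1}\sum_i\delta_{x_i}$ and equip $\mathcal H$ with the inner product
$$
\langle u,w\rangle=\int uw\,d\mu+\int_0^1u^{(q)}w^{(q)}dt
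$$
and norm $\|\cdot\|$. Let $G$ and $G_\tau$ be the reproducing kernels of $\mathcal H$ and $\mathcal S(p;\tau)$. The effective kernels are $W=G/\lambda$ and $W_\tau=G_\tau/\lambda$, so that
$$
\hat f(x)=\frac1N\sum_{i=1}^NW_\tau(x,x_i)Y_i .
$$
For the smoothing spline read $W_\tau=W$. The quantity
$$
v(x)=\sigma^2W(x,x)/N
$$
is the posterior variance on which the Bayesian intervals of Wahba (1983) are based.

For equidistant designs, $W(x,t)$ decays exponentially in $|x-t|/\lambda^{1/(2q)}$, and the relation between $W_\tau$ and $W$ is governed by $K\lambda^{1/(2q)}$ (Schwarz and Krivobokova, 2016). An arbitrary design has no limiting kernel, so the bandwidth, the distance and the knot parameter must be defined intrinsically.

The *local bandwidth* is
$$
h(x)=\sup\{u^{(q-1)}(x)^2:\ u\in\mathcal H,\ \|u\|\le1\}.
$$
The *degrees of freedom* of an interval $I$ are the sum of its leverages,
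$$
D(I)=\frac1N\sum_{x_i\in I}W(x_i,x_i)=\int_IG(z,z)\,d\mu(z).
$$
For two points or intervals, $D(\cdot,\cdot)$ denotes the degrees of freedom of the open interval between them, and is zero if there is no such interval. The *knot parameter* is
$$
k_q=\min_{1\le j\le K}\ \min_{\tau_{j-1}\le x\le\tau_j}\frac{h(x)}{\tau_j-\tau_{j-1}},
$$
with $k_q=\infty$ for the smoothing spline.

To describe $h$ explicitly, let
$$
\mathcal E(x,\rho)=\min_\xi\frac1N\sum_{|x_i-x|\le\rho}\xi(x_i)^2,\qquad r(x)=\inf\{\rho>0:\rho\,\mathcal E(x,\rho)\ge\lambda\},
$$
where $\xi$ ranges over the monic polynomials of degree $q-1$.

**Lemma 1.** *For every design and all $x,t\in[0,1]$ the following hold.*

*(a) $|h(x)^{1/2}-h(t)^{1/2}|\le|x-t|^{1/2}$. As functions of $\lambda$, $h(x)$ is nondecreasing and $h(x)/\lambda$ is nonincreasing.*

*(b) $c\,r(x)\le h(x)\le C\,r(x)$.*

*(c) $h(x)\ge c\lambda^{1/(2q-1)}$ and $\int_0^1h(x)^{-1}dx\le C\lambda^{-1/(2q)}$.*

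If the points near $x$ are evenly spread with density $\varrho$, then $\mathcal E(x,\rho)$ has order $\varrho\rho^{2q-1}$, and (b) gives Silverman's bandwidth $(\lambda/\varrho)^{1/(2q)}$. For equidistant data and knots, $k_q$ is then of the same order as the parameter of that name in Schwarz and Krivobokova (2016). When $q=1$, $r$ is a version of Otelbaev's function from Sturm–Liouville theory.

## 3. Random spline spaces

It is convenient to clamp the problem far from the data. For $R\ge3$, let $\mathcal H_0$ be the Sobolev space of order $q$ on $[-R,R]$ with $u^{(j)}(\pm R)=0$ for $j<q$. Extend the penalty integral in $\langle\cdot,\cdot\rangle$ to $[-R,R]$. In this section $G$, $h$ and $D$ refer to $\mathcal H_0$. Later we let $R\to\infty$.

For a set $S$ of distinct design points, let $\mathcal H_S=\{u\in\mathcal H_0:u=0\text{ on }S\}$, with inner product $\int u^{(q)}w^{(q)}$. Let $G_S$ and $h_S$ be its reproducing kernel and bandwidth. The $q$th derivatives of the elements of $\mathcal H_S$ form the orthogonal complement in $L_2[-R,R]$ of the splines of degree $q-1$ with knots $S$. Denote by $\Pi_S$ the orthogonal projection onto these splines.

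Let $\det(S)$ be the Gram determinant of the point evaluations at $S$, regarded as functionals on $\mathcal H_\emptyset$. Choose $S$ at random with
$$
\mathrm{pr}_*(S)\propto\det(S)\prod_{z\in S}\mu\{z\},
$$
and write $E_*$ for the corresponding expectation. For bounded linear functionals $\ell,\ell'$, let $\Gamma(\ell,\ell')$ and $\Gamma_S(\ell,\ell')$ be the inner products of their representers in $(\mathcal H_0,\|\cdot\|)$ and in $\mathcal H_S$, respectively.

**Lemma 2.** *(a) $\Gamma(\ell,\ell')=E_*\{\Gamma_S(\ell,\ell')\}$.*

*(b) For a design point $z\notin S$, $\mathrm{pr}_*(S\cup\{z\})=\mu\{z\}G_S(z,z)\,\mathrm{pr}_*(S)$. Hence $E_*|S\cap I|=D(I)$ for every interval $I$.*

*(c) For $0<\theta<1$,*
$$
E_*(\theta^{|S\cap I|})\le e^{-(1-\theta)D(I)},\qquad E_*\{\theta^{|S\cap I|}\Gamma_S(\ell,\ell)\}\le\theta^{-1}e^{-(1-\theta)D(I)}\Gamma(\ell,\ell).
$$

*(d) Suppose that $\ell(u)$ depends only on the restriction of $u$ to $[0,1]$. As $R\to\infty$, the restriction to $[0,1]$ of the representer of $\ell$ in $\mathcal H_0$ converges in $\mathcal H$ to its representer in $\mathcal H$. The convergence is uniform over functionals of bounded norm.*

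Part (a) is the known implicit regularization identity for determinantal sampling (Mutný et al., 2020; Fanuel et al., 2020), and (b) is a standard property of such processes. Proofs are included for completeness.

The main new step is to control the random knots near a given point $x\in[0,1]$. List the points of $S$, together with $-R$ and $R$ counted $q$ times each, in order of increasing distance from $x$, taking the left point first in a tie. Call them $y_1,y_2,\dots$, and put
$$
B=\prod_{j<q}|x-y_j|,\qquad J=|x-y_q|,\qquad J'=|x-y_{q+1}|.
$$

**Lemma 3.** *For all sufficiently large $R$ and all $x\in[0,1]$,*
$$
E_*(J)\le Ch(x),\qquad E_*(1/J')\le C/h(x),
$$
$$
h(x)E_*(B)\le CE_*(BJ),\qquad E_*(BJ)\le C\{G(x,x)h(x)\}^{1/2}.
$$
*Moreover, in the original problem on $[0,1]$, $D(I)\le C$ for every interval $I\ni x$ of length at most $h(x)/2$, and $D([x-Ch(x),x+Ch(x)])\ge1/2$.*

Thus $h(x)$ is the scale on which the estimator spends one degree of freedom.

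## 4. Effective kernels for arbitrary designs

We return to the problem on $[0,1]$.

**Theorem 1.** *There is a constant $k^*$, depending only on $p$ and $q$, with the following property. For every design, every $\lambda>0$, every knot sequence with $k_q\ge k^*$ and all $x,t\in[0,1]$,*
$$
|W_\tau(x,t)|\le C\{W(x,x)W(t,t)\}^{1/2}e^{-cD(x,t)},\tag{3}
$$
$$
|W_\tau(x,t)-W(x,t)|\le Ck_q^{-1/2}\{W(x,x)W(t,t)\}^{1/2}e^{-cD(x,t)},\tag{4}
$$
*and $0\le W(x,x)-W_\tau(x,x)\le Ck_q^{-1}W(x,x)$. Furthermore, there is a signed measure $\nu_x$ on $[0,1]$, of total mass zero, such that for every $f\in C^{q-1}[0,1]$,*
$$
E\{\hat f(x)\}-f(x)=\int f^{(q-1)}d\nu_x,\tag{5}
$$
*and*
$$
\int\{h(x)+|t-x|\}\,d|\nu_x|(t)\le C\{\lambda W(x,x)h(x)\}^{1/2}.\tag{6}
$$

For regular designs, Lemma 3 turns (3) into the familiar exponential envelope. Inequality (4) says that the penalized spline approaches the smoothing spline as $k_q$ grows, uniformly over all designs and for every degree $p\ge q$. Inequality (6) is the essential one. It bounds both the total variation and the first absolute moment of the bias functional, however irregular the design is.

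## 5. Local risk of spline estimators

For $f\in C^{q-1}[0,1]$ define the local modulus of continuity
$$
\Omega_f(x)=\sup_{t\in[0,1]}\frac{|f^{(q-1)}(t)-f^{(q-1)}(x)|}{1+|t-x|/h(x)}.
$$

**Theorem 2.** *Let $k_q\ge k^*$. For every design, every $f\in C^{q-1}[0,1]$ and every $x\in[0,1]$,*
$$
|E\{\hat f(x)\}-f(x)|\le C\,\Omega_f(x)\{\lambda W(x,x)/h(x)\}^{1/2},\qquad\mathrm{var}\{\hat f(x)\}\le v(x).\tag{7}
$$
*If the errors are independent and normal, and $0<\eta<1$, then with probability at least $1-\eta$,*
$$
|\hat f(x)-E\{\hat f(x)\}|^2\le C\,v(x)\log\{(2+\lambda^{-1})/\eta\}\quad\text{for all }x\in[0,1].\tag{8}
$$

From now on the errors are independent and normal. For $s>0$, put $m=\lceil s\rceil$ and $\alpha=s-m+1\in(0,1]$. Let $\mathcal F(s,L)$ be the class of $f\in C^{m-1}[0,1]$ such that
$$
|f^{(m-1)}(x)-f^{(m-1)}(t)|\le L|x-t|^\alpha\qquad(x,t\in[0,1]).
$$
The minimax risk of the given design at $x$ is
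$$
\mathcal R(x)=\inf_{\tilde f}\sup_{f\in\mathcal F(s,L)}E\{\tilde f(x)-f(x)\}^2,
$$
where the infimum is over all estimators, linear or not. For $q-1<s\le q$, define
$$
\Lambda(x)=N\lambda L^2h(x)^{2\alpha-1}/\sigma^2.
$$
Since $\Omega_f(x)\le Lh(x)^\alpha$ on $\mathcal F(s,L)$, inequality (7) gives
$$
|E\{\hat f(x)\}-f(x)|\le C\{\Lambda(x)v(x)\}^{1/2}.\tag{9}
$$

**Theorem 3.** *(a) Let $q-1<s\le q$ and $k_q\ge k^*$. For every design, all $\lambda,\sigma,L>0$ and every $x\in[0,1]$,*
$$
c\min\{1,\Lambda(x)\}v(x)\le\mathcal R(x)\le\sup_{f\in\mathcal F(s,L)}E\{\hat f(x)-f(x)\}^2\le C\{1+\Lambda(x)\}v(x).
$$
*Exactly one $\lambda$ solves $\Lambda(x)=1$. For this value, the maximal risk of $\hat f(x)$ is at most $C\mathcal R(x)$.*

*(b) Let $s\notin(q-1,q]$ and $L=1$. There is a polynomial $f\in\mathcal F(s,1)$ for which the smoothing spline has the following defect: the ratio*
$$
\inf_{\lambda>0}E\{\hat f(x)-f(x)\}^2/\mathcal R(x)
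$$
*is unbounded as the design, $x$ and $\sigma$ vary.*

*(c) Let $q\ge2$, $q-1<s\le q$ and $L=1$. There are a design, a knot sequence, a point $x$ and $f\in\mathcal F(s,1)$ such that $k_q\ge c$ for all $\lambda$, while the same ratio for the penalized spline tends to infinity as $\sigma\to0$.*

Hence a smoothing spline is pointwise minimax for every design if and only if $q=\lceil s\rceil$. By (c), when $q\ge2$ the threshold $k^*$ cannot be replaced by an arbitrarily small constant. For example, the cubic smoothing spline is minimax up to an absolute constant under the assumption $|f''|\le L$, even at an endpoint and with a discrete covariate.

When $\alpha=1/2$, the function $\Lambda$ depends neither on $x$ nor on the design.

**Corollary 1.** *Let $s=q-1/2$, $\lambda=\sigma^2/(NL^2)$ and $k_q\ge k^*$. For every design, the single estimator $\hat f$ is minimax up to a constant at all $x\in[0,1]$, and $c\,v(x)\le\mathcal R(x)\le C\,v(x)$.*

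*Let $0<\eta\le1/4$, and let $z$ be the standard normal quantile of level $1-\eta/2$. The interval $\hat f(x)\pm(z+C)v(x)^{1/2}$ has coverage at least $1-\eta$ throughout $\mathcal F(s,L)$. Every interval with this coverage has expected length at least $c\,v(x)^{1/2}$ at $f=0$. The band*
$$
\hat f(x)\pm C[v(x)\log\{(2+\lambda^{-1})/\eta\}]^{1/2}
$$
*has simultaneous coverage at least $1-\eta$ throughout $\mathcal F(s,L)$.*

Wahba's intervals are usually justified by their average coverage (Nychka, 1988). Corollary 1 shows that, after inflation by a design-free factor, they are valid and of optimal order at each point. The class $\mathcal F(q-1/2,L)$ contains functions for which the penalty in (2) is infinite.

## 6. Choice of parameters

Theorem 3 determines the penalty order, $q=\lceil s\rceil$, and leaves the degree $p\ge q$ free. The number of knots can be bounded without knowing the design.

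**Corollary 2.** *For every design, $k_q\ge k^*$ holds in each of the following cases:*

*(a) the knots are equidistant and $K\ge C\lambda^{-1/(2q-1)}$;*

*(b) the knots are the quantiles of the density proportional to $1/h$, and $K\ge C\lambda^{-1/(2q)}$.*

The order of $K$ in (b) is the one already needed for equidistant data. Irregularity of the design therefore changes where the knots should be placed, but it does not require more of them. By Lemma 1(a), knots that suffice for one $\lambda$ suffice for all larger values.

If $s\in(q-1,q]$ and $L$ are unknown, one can use the interval intersection rule of Goldenshluger and Nemirovski (1997). Take $\lambda_j=2^{j-1}\lambda_1$ for $j=1,\dots,M$, with $k_q\ge k^*$ at $\lambda_1$, and index all quantities accordingly. Put $\zeta=\{2\log(2M/\eta)\}^{1/2}$. Let $\tilde f(x)$ be the midpoint of the intersection of the intervals
$$
\hat f_j(x)\pm2\zeta v_j(x)^{1/2}\qquad(j=1,\dots,\hat\jmath),
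$$
where $\hat\jmath$ is the largest index for which this intersection is nonempty.

**Corollary 3.** *There is $c_0>0$, depending only on $p$ and $q$, such that for every design, every $s\in(q-1,q]$ and every $f\in\mathcal F(s,L)$,*
$$
\{\tilde f(x)-f(x)\}^2\le C\log(2M/\eta)\,\mathcal R(x)
$$
*with probability at least $1-\eta$, provided that $\Lambda_1(x)\le c_0\le\Lambda_M(x)$.*

## 7. Discussion

The results cover unequal spacing and the boundary at once, and they apply conditionally to any random design that is independent of the errors. This generality has a price. The bounds hold up to constants, which we have not evaluated, and they do not give the leading bias and variance terms that are available for equidistant data.

Two restrictions are unavoidable. First, smoothness up to $2q$ can be exploited in the interior of a regular design, but not uniformly over designs. The boundary effect described by Rice and Rosenblatt (1983) is one instance, and Theorem 3(b) gives the general statement. Second, Theorem 3(c) shows that coarse knots can destroy optimality whatever the smoothing parameter.

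Smoothing parameters selected by cross-validation or likelihood have not been analysed. The proof also rests on a univariate theorem about spline projections, so it gives no conclusion for thin plate splines.

## Appendix. Technical details

Write $\omega_x(t)=h(x)+|t-x|$. Fix a smooth function $0\le\chi\le1$ that is supported in $(-1,1)$ and equals one on $[-1/2,1/2]$.

### A.1 Proof of Lemma 1

Part (a) follows from the inequality $|u^{(q-1)}(x)-u^{(q-1)}(t)|\le|x-t|^{1/2}\|u\|$, and from the fact that $\|u\|^2$ is nonincreasing and $\lambda\|u\|^2$ is nondecreasing in $\lambda$. In particular,
$$
h(t)\le2\omega_x(t).\tag{A1}
$$

Let $\phi$ be the representer of $u\mapsto u^{(q-1)}(x)$, divided by $h(x)$. Then $\phi^{(q-1)}(x)=1$ and $\|\phi\|^2=1/h(x)$. Hence $\phi^{(q-1)}\ge1/2$ within distance $h(x)/4$ of $x$. For distinct points $t_1,\dots,t_q$ in this neighbourhood, the divided difference $\sum_l\phi(t_l)/\prod_{j\ne l}(t_l-t_j)$ is at least $1/\{2(q-1)!\}$. Therefore
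$$
1\le C\sum_{l=1}^q\frac{\phi(t_l)^2}{\prod_{j\ne l}(t_l-t_j)^2},\qquad\int\phi^2d\mu\le\frac1{h(x)}.\tag{A2}
$$
Both (A1) and (A2) also hold for $\mathcal H_0$, with the same proof.

For (b), let $\rho\le h(x)/4$ and $I=[x-\rho,x+\rho]$. Put $\Delta_0=1$ and
$$
\Delta_k=\frac1{k!}\int_{I^k}\prod_{i<j}(t_i-t_j)^2\,d\mu(t_1)\cdots d\mu(t_k).
$$
If $I$ contains fewer than $q$ distinct design points, then $\mathcal E(x,\rho)=0$. Otherwise, Heine's formula for orthogonal polynomials gives $\mathcal E(x,\rho)/\lambda=\Delta_q/\Delta_{q-1}$. Multiplying (A2) by $\prod_{i<j}(t_i-t_j)^2$ and integrating gives $\Delta_q\le C\Delta_{q-1}/h(x)$. Thus $\rho\mathcal E(x,\rho)<\lambda$ for $\rho<ch(x)$, which proves $r(x)\ge ch(x)$.

Conversely, let $\rho=r(x)/2$, and let $\xi$ attain $\mathcal E(x,\rho)$. We may assume that the zeros of $\xi$ lie in $I^*=[x-\rho,x+\rho]\cap[0,1]$, because replacing a complex zero by the nearest point of $I^*$ does not increase $|\xi|$ on $I^*$. The function $u(t)=\xi(t)\chi\{(t-x)/\rho\}$ satisfies
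$$
\|u\|^2\le\mathcal E(x,\rho)/\lambda+C/\rho\le C/\rho,\qquad u^{(q-1)}(x)=(q-1)!.
$$
Hence
$$
h(x)\ge c\rho,\qquad G(t,t)\ge c\rho\,\xi(t)^2\quad(|t-x|\le\rho/2).\tag{A3}
$$

For (c), let $\mathcal M(x)=\sup_{\rho>0}(N\rho)^{-1}\#\{i:|x_i-x|\le\rho\}$. Taking $\xi(t)=(t-x)^{q-1}$ shows that
$$
\lambda\le\rho^{2q-1}\min\{1,\rho\mathcal M(x)\}\qquad\text{for every }\rho>r(x).
$$
Thus $r(x)\ge\lambda^{1/(2q-1)}$ and $1/r(x)\le\{\mathcal M(x)/\lambda\}^{1/(2q)}$. By the Hardy–Littlewood inequality, the set $\{\mathcal M>y\}$ has length at most $C/y$. Hence $\int_0^1\mathcal M^{1/(2q)}\le C$, and (c) follows from (b). □

### A.2 Proof of Lemma 2

Let $\det(S,\ell)$ be the Gram determinant of the evaluations at $S$ together with $\ell$. The Schur complement formula gives
$$
\Gamma_S(\ell,\ell)=\det(S,\ell)/\det(S),
$$
which proves the first statement of (b).

By the Woodbury identity, $\Gamma(\ell,\ell)$ is the same ratio for the set of all distinct design points, after $1/\mu\{z\}$ is added to the diagonal entry of each point $z$. Expanding both determinants in the added entries gives
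$$
\Gamma(\ell,\ell)=\frac{\sum_S\det(S,\ell)\prod_{z\in S}\mu\{z\}}{\sum_S\det(S)\prod_{z\in S}\mu\{z\}}=E_*\{\Gamma_S(\ell,\ell)\}.
$$
Polarization proves (a). Summing the first statement of (b) over $S\not\ni z$, and using $G_S(z,z)=0$ for $z\in S$, gives $\mathrm{pr}_*(z\in S)=\mu\{z\}G(z,z)$. This completes (b).

For (c), multiply $\mu$ by $\theta$ on $I$, and mark the resulting quantities by a superscript $\theta$. Let $Z^\theta$ be the normalizing constant of the law of $S$. For any function $X$ of $S$,
$$
E_*(\theta^{|S\cap I|}X)=(Z^\theta/Z^1)E_*^\theta(X).
$$
Comparison of norms gives $\Gamma(\ell,\ell)\le\Gamma^\theta(\ell,\ell)\le\theta^{-1}\Gamma(\ell,\ell)$. By (b),
$$
\frac{d}{d\theta}\log Z^\theta=\theta^{-1}E^\theta_*|S\cap I|=\int_IG^\theta(z,z)\,d\mu(z)\ge D(I).
$$
Thus $Z^\theta/Z^1\le e^{-(1-\theta)D(I)}$. Taking $X=1$ and $X=\Gamma_S(\ell,\ell)$ proves (c).

For (d), let $e_R(u)$ be the least value of the penalty integral outside $[0,1]$ among extensions of $u\in\mathcal H$ to $\mathcal H_0$. This is a nonnegative quadratic form. The restricted representer is the representer of $\ell$ for the squared norm $\|u\|^2+e_R(u)$. Extending $u$ by its Taylor polynomials of degree $q-1$ at $0$ and $1$, multiplied by cutoff functions of width $R-1$, gives
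$$
e_R(u)\le CR^{-1}\sum_{j<q}\{u^{(j)}(0)^2+u^{(j)}(1)^2\}.
$$
For a fixed design and $\lambda$, the right side is $O(R^{-1})\|u\|^2$. This proves (d). □

### A.3 Proof of Lemma 3

We first fix $S$. If $J>0$, the function
$$
u(t)=\chi\{(t-x)/J\}\prod_{j<q}(t-y_j)
$$
belongs to $\mathcal H_S$. It satisfies $\int(u^{(q)})^2\le C/J$, $|u(x)|=B$ and $u^{(q-1)}(x)=(q-1)!$. Hence
$$
G_S(x,x)\ge cB^2J,\qquad h_S(x)\ge cJ.\tag{A4}
$$
These inequalities are trivial if $J=0$.

Every $u\in\mathcal H_S$ vanishes at $y_1,\dots,y_q$, counted with multiplicity. For $t$ different from these points, the Peano formula for divided differences gives
$$
u(t)=\int\kappa\,u^{(q)},\qquad\kappa=\frac{\prod_{j\le q}(t-y_j)}{(q-1)!\,l}\,b.\tag{A5}
$$
Here $b$ is the B-spline with knots $t,y_1,\dots,y_q$, in the usual normalization with $0\le b\le1$, and $l$ is the length of its support. If $t$ is one of the $y_j$, take $\kappa=0$. Since $l\ge|t-y_q|$,
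$$
G_S(t,t)\le\|\kappa\|_2^2\le|t-y_q|\prod_{j<q}(t-y_j)^2.\tag{A6}
$$

By (A4) and Lemma 2(a), $E_*(J)\le Ch(x)$ and $E_*(B^2J)\le CG(x,x)$. The Cauchy–Schwarz inequality now gives the stated bound for $E_*(BJ)$.

The other two expectation bounds follow by removing a knot. Write $h=h(x)$. By Lemma 2(d), we can take $R$ so large that $h<R-1$ for all $x\in[0,1]$. For a nonnegative function $\Phi$ of $S$, put
$$
\Phi^+(S)=\max\{\Phi(S\cup\{z\}):\ z\notin S\text{ a design point},\ |z-x|\le J(S)\},
$$
with an empty maximum equal to zero. We claim that
$$
E_*(\Phi\,1_{\{J\le h/4\}})\le Ch^{-1}E_*(J\Phi^+).\tag{A7}
$$

On the event $J\le h/4$, the points $y_1,\dots,y_q$ are distinct elements of $S$, so (A2) applies to them. Multiply its first inequality by $\Phi(S)\mathrm{pr}_*(S)$ and sum over this event. Each resulting term is indexed by a pair $(S,z)$ with $z\in\{y_1,\dots,y_q\}$.

Put $S'=S\setminus\{z\}$. The other $q-1$ points are the first $q-1$ points in the list for $S'$, and $|z-x|\le J(S')$. By Lemma 2(b), and by (A6) for $S'$,
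$$
\frac{\mathrm{pr}_*(S)}{\prod_{j<q}\{z-y_j(S')\}^2}\le\mu\{z\}\,|z-y_q(S')|\,\mathrm{pr}_*(S')\le2\mu\{z\}J(S')\,\mathrm{pr}_*(S').
$$
Also $\Phi(S)\le\Phi^+(S')$. Summing over $(S',z)$ bounds the left side of (A7) by $C\int\phi^2d\mu\;E_*(J\Phi^+)$. The second inequality in (A2) proves the claim.

For $\Phi=B$ we have $\Phi^+\le B$, since adding a point cannot increase the ordered distances. On the event $J>h/4$ we have $B\le4BJ/h$. Thus $E_*(B)\le CE_*(BJ)/h$.

For $\Phi=1/J'$ we have $J\Phi^+\le1$, since $J'(S\cup\{z\})\ge J(S)$. On the event $J>h/4$ we have $1/J'\le4/h$. Thus $E_*(1/J')\le C/h$.

Finally, let $x\in I$. If $|S\cap I|\ge q$, Rolle's theorem shows that $u^{(q-1)}$ has a zero in $I$ for every $u\in\mathcal H_S$, and so $h_S(x)\le|I|$. Lemma 2(c) with $\theta=1/2$ therefore gives
$$
h(x)\le|I|+2^{q+1}e^{-D(I)/2}h(x).
$$
For $\rho<R-1$, Lemma 2(b) gives
$$
Ch(x)\ge E_*(J)\ge\rho\,\mathrm{pr}_*(S\cap[x-\rho,x+\rho]=\emptyset)\ge\rho\{1-D([x-\rho,x+\rho])\}.
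$$
Let $R\to\infty$ in these two inequalities, using Lemma 2(d). They imply the last two assertions. □

### A.4 Proof of Theorem 1

*Step 1: spline projections.* Let $\Pi$ be the $L_2$ projection onto the splines of a fixed degree on a compact interval, with arbitrary knots. Let $b_i$ be the B-splines that form a partition of unity, $A_i$ their supports, and $A_{ij}$ the convex hull of $A_i\cup A_j$. The kernel of $\Pi$ is
$$
\Pi(t,y)=\sum_{i,j}a_{ij}b_i(t)b_j(y),
$$
where $(a_{ij})$ is the inverse of the Gram matrix of the $b_i$.

Building on Shadrin (2001), Passenbrunner and Shadrin (2014, Theorem 1.2 and the proof of Lemma 2.1) showed that
$$
|a_{ij}|\le C\gamma^{|i-j|}/|A_{ij}|,\tag{A8}
$$
where $C$ and $\gamma\in(0,1)$ depend only on the degree. We take one $\gamma$ for the degrees $q-1$ and $p-q$. Since $\int b_j\le|A_j|$, it follows that
$$
\int_I|\Pi(t,y)|\,dy\le C\gamma^n\tag{A9}
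$$
whenever at least $n\ge0$ knots lie strictly between $t$ and the interval $I$. By Schur's test, the $L_2$ operator norm satisfies
$$
\|1_I\Pi1_{I'}\|\le C\gamma^n\tag{A10}
$$
whenever at least $n$ knots lie strictly between the intervals $I$ and $I'$.

For a function $w$ of bounded variation on a compact interval, extended by zero to $\mathbb R$, define
$$
V_x(w)=\int_{\mathbb R}\omega_x(t)\,|dw(t)|.
$$
The value $|w(t)|$ is at most the variation of $w$ beyond $t$, on the side away from $x$. This gives
$$
\|w\|_1\le V_x(w),\qquad\|w\|_\infty\le V_x(w)/h(x).\tag{A11}
$$
It also shows that restriction to $[0,1]$ does not increase $V_x$. The functional $V_x$ is lower semicontinuous under $L_1$ convergence. Each B-spline has total variation at most two, so $V_x(b_i)\le2\sup_{A_i}\omega_x$.

*Step 2: the smoothing spline.* Put $g_x(t)=\partial_t^qG(x,t)$. For $\psi\in L_2$, let $U\psi$ be the representer of $u\mapsto\int\psi u^{(q)}$, and put $T\psi=\psi-(U\psi)^{(q)}$. We prove the following estimates, where $I$ and $I'$ are subintervals of $[0,1]$ and $\psi\in L_2[0,1]$:
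$$
V_x(g_x)\le C\{G(x,x)h(x)\}^{1/2},\tag{A12}
$$
$$
V_x(T\psi)\le C\int_0^1|\psi(y)|\frac{\omega_x(y)}{h(y)}\,dy,\tag{A13}
$$
$$
\|1_Ig_x\|_2\le CG(x,x)^{1/2}e^{-cD(x,I)},\qquad\|1_IT1_{I'}\|\le Ce^{-cD(I,I')},\tag{A14}
$$
$$
|G(x,t)|\le C\{G(x,x)G(t,t)\}^{1/2}e^{-cD(x,t)}.\tag{A15}
$$

By Lemma 2(d) and lower semicontinuity, it suffices to prove them for $\mathcal H_0$ with $R$ large. In that problem, Lemma 2(a) gives
$$
T=E_*(\Pi_S),\qquad g_x=E_*(g_{x,S}),\qquad g_{x,S}=\kappa_x-\Pi_S\kappa_x,
$$
where $\kappa_x$ is the function (A5) with $t=x$. The estimates below for fixed $S$ are close to those of Passenbrunner (2014) for orthonormal splines.

The function $\kappa_x$ is a multiple of a B-spline, with coefficient at most $B$ in absolute value. Its support lies in $[x-J,x+J]$ and contains at most $q$ points of $S$. Thus $V_x(\kappa_x)\le2B\{h(x)+J\}$, and at most $2q$ of the integrals $\int b_j|\kappa_x|$ are nonzero. For these indices $j$,
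$$
\int b_j|\kappa_x|\le B\min(|A_j|,2J),\qquad V_x(b_i)\le2\{h(x)+J+|A_{ij}|\}.
$$
By (A8),
$$
V_x(\Pi_S\kappa_x)\le\sum_{i,j}|a_{ij}|V_x(b_i)\int b_j|\kappa_x|\le CB\{h(x)+J\}.
$$
Taking expectations and applying Lemma 3 proves (A12).

Next let $y\in[0,1]$, and let $J'$ refer to the point $y$. If $b_j(y)>0$, then $A_j$ contains $y$ and $q+1$ knots, so $|A_j|\ge J'$. By (A8),
$$
V_y\{\Pi_S(\cdot,y)\}\le2\sum_{i,j}|a_{ij}|b_j(y)\{h(y)+|A_{ij}|\}\le C\{1+h(y)/J'\}.
$$
By Lemma 3, the expectation of the right side is at most $C$. Inequality (A1) implies $\omega_x(t)\le2\omega_x(y)\omega_y(t)/h(y)$. Integration against $|\psi(y)|$ now proves (A13).

By (A4) and (A6), $\|\kappa_x\|_2^2\le CG_S(x,x)$. If $n$ points of $S$ lie strictly between $x$ and $I$, then (A10) gives
$$
\|1_Ig_{x,S}\|_2\le C\gamma^nG_S(x,x)^{1/2}.
$$
Indeed, for $n>q$ at least $n-q$ knots separate $I$ from the support of $\kappa_x$, and for $n\le q$ the bound is trivial. Similarly, $G_S(x,t)=\int\kappa_x(\kappa_t-\Pi_S\kappa_t)$, and so
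$$
|G_S(x,t)|\le C\gamma^n\{G_S(x,x)G_S(t,t)\}^{1/2},
$$
where $n$ now counts the points of $S$ strictly between $x$ and $t$. Take expectations, and use the Cauchy–Schwarz inequality and Lemma 2(c) with $\theta=\gamma^2$. This proves (A15) and the first part of (A14). The second part follows from (A10) and Lemma 2(c) with $\theta=\gamma$.

*Step 3: the knots.* From here on we work on $[0,1]$. Let $P$ be the $L_2$ projection onto the splines of degree $p-q$ with knots $\tau$, and let $Q=\mathrm{Id}-P$. A function $u\in\mathcal H$ belongs to $\mathcal S(p;\tau)$ exactly when $Qu^{(q)}=0$. For the smoothing spline put $Q=0$. If $k^*$ is large enough, then
$$
\int_0^1|Qw|\,\frac{\omega_x}{h}\,dt\le Ck_q^{-1}V_x(w).\tag{A16}
$$

To see this, recall that $Q$ annihilates constants, so
$$
Qw=\int_{(0,1)}Q1_{(y,1]}\,dw(y).
$$
Let $y$ and $t$ lie in the $i$th and $j$th knot intervals. Then $Q1_{(y,1]}(t)$ equals $P1_{[0,y]}(t)$ for $t>y$ and $-P1_{(y,1]}(t)$ for $t<y$. By (A9), its absolute value is at most $C\gamma^{|i-j|}$.

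The integral of $1/h$ over a knot interval is at most $1/k_q$. By (A1), the function $\omega_x$ changes by a factor of at most $1+2/k_q$ over a knot interval. Therefore
$$
\int_0^1|Q1_{(y,1]}|\frac{\omega_x}{h}\,dt\le Ck_q^{-1}\omega_x(y)\sum_j\gamma^{|i-j|}(1+2/k_q)^{|i-j|+1}\le Ck_q^{-1}\omega_x(y).
$$
Integration against $|dw(y)|$ proves (A16).

Combining (A16) with (A13) gives the first inequality below. The second follows from (A16), the identity $\|Qw\|_2^2=\int wQw$, (A1) and (A11):
$$
V_x(TQw)\le Ck_q^{-1}V_x(w),\qquad\|Qw\|_2^2\le Ck_q^{-1}V_x(w)^2/h(x).\tag{A17}
$$
If $k^*\ge2$, Lemma 3 shows that each knot interval has at most $C$ degrees of freedom. At least $cD(I,I')-1$ knots therefore separate $I$ from $I'$, and (A10) gives
$$
\|1_IQ1_{I'}\|\le Ce^{-cD(I,I')}.\tag{A18}
$$

*Step 4: the penalized spline.* For $k^*$ large, (A17) shows that the series
$$
\tilde g=\sum_{l\ge0}(TQ)^lg_x
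$$
converges in the norm $V_x$, with $V_x(\tilde g)\le2V_x(g_x)$. It satisfies $\tilde g=g_x+TQ\tilde g$. Put $\psi=Q\tilde g$ and $w=G(x,\cdot)-U\psi$. Then
$$
w^{(q)}=g_x-\psi+T\psi=\tilde g-\psi,\qquad\langle w,u\rangle=u(x)-\int\psi u^{(q)}\quad(u\in\mathcal H).
$$
The first identity gives $Qw^{(q)}=0$, so $w\in\mathcal S(p;\tau)$. In the second, the integral vanishes for $u\in\mathcal S(p;\tau)$. Hence $w=G_\tau(x,\cdot)$.

Since $E\{\hat f(x)\}=\int wf\,d\mu$, the two identities give, for $f\in\mathcal H$,
$$
E\{\hat f(x)\}-f(x)=-\int\tilde gf^{(q)}=\int f^{(q-1)}d\tilde g.
$$
Here $\tilde g$ is extended by zero, so that $\nu_x=d\tilde g$ has total mass zero. By density, (5) holds for all $f\in C^{q-1}[0,1]$. Inequality (6) follows from (A12).

It remains to compare the kernels. We have
$$
G(x,t)-G_\tau(x,t)=U\psi(t)=\int\psi g_t=\sum_{l\ge0}\beta_l,\qquad\beta_l=\int g_t\,Q(TQ)^lg_x.
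$$
Write $\bar G=\{G(x,x)G(t,t)\}^{1/2}$. By (A12) and (A17),
$$
|\beta_l|\le\|Qg_t\|_2\|Q(TQ)^lg_x\|_2\le(C/k_q)^{l+1}\bar G.\tag{A19}
$$
This proves the upper bound on the diagonal. The lower bound holds because $\mathcal S(p;\tau)\subset\mathcal H$.

Let $F(t)=D([0,t])$. Its jumps are at most one, by Lemma 2(b) and (d). The intervals $I_j=\{t:j\le F(t)<j+1\}$ therefore satisfy $D(I_i,I_j)\ge|i-j|-3$. By (A14) and (A18), the blocks of $T$ and $Q$ with respect to this partition decay exponentially. For a sufficiently small $c'>0$, the operators $e^{\pm c'F}Te^{\mp c'F}$ and $e^{\pm c'F}Qe^{\mp c'F}$ thus have $L_2$ norm at most $C$. Likewise,
$$
\|e^{\pm c'F}g_x\|_2\le Ce^{\pm c'F(x)}G(x,x)^{1/2}.
$$
Inserting these weights into $\beta_l$, with the appropriate sign, gives
$$
|\beta_l|\le C^{l+1}\bar Ge^{-c'|F(x)-F(t)|}\le C^{l+1}\bar Ge^{-c'D(x,t)}.
$$
Take the geometric mean of this bound and (A19), and sum over $l$. For $k^*$ large, this proves (4). Together with (A15), it proves (3). □

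### A.5 Proof of Theorem 2

Since $\nu_x$ has total mass zero, we may subtract $f^{(q-1)}(x)$ from the integrand in (5). The bias bound then follows from (6). Also,
$$
\mathrm{var}\{\hat f(x)\}=\frac{\sigma^2}{N\lambda}\int G_\tau(x,t)^2d\mu(t)\le\frac{\sigma^2}{N\lambda}G_\tau(x,x)\le v(x).
$$

For (8), put
$$
Z=(N\lambda)^{1/2}\sigma^{-1}\{\hat f-E(\hat f)\}=(N\lambda)^{-1/2}\sum_iG_\tau(\cdot,x_i)\epsilon_i/\sigma.
$$
This is the image of a standard normal vector under a contraction from $\mathbb R^N$ to $\mathcal H$. Indeed, the adjoint map is the projection onto $\mathcal S(p;\tau)$ followed by $u\mapsto(N\lambda)^{-1/2}\{u(x_i)\}_i$.

Fix $x$, and take $\rho$, $\xi$ and $I^*$ as in (A3). Consider the $q-1$ Hermite interpolation functionals at the zeros of $\xi$. Let $Z_1$ be the orthogonal projection of $Z$ onto the span of their representers, and put $Z_2=Z-Z_1$. Then $|Z_1(t)|\le G(t,t)^{1/2}\|Z_1\|$, and Gaussian concentration gives
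$$
\mathrm{pr}\{\|Z_1\|>q^{1/2}+y\}\le e^{-y^2/2}.
$$

The function $Z_2$ vanishes at the zeros of $\xi$, counted with multiplicity. By (A3), for $|t-x|\le\rho/2$,
$$
|Z_2(t)|\le|\xi(t)|\sup_{I^*}|Z_2^{(q-1)}|\le C\{G(t,t)/\rho\}^{1/2}\sup_{I^*}|Z_2^{(q-1)}|.
$$
On $I^*$, the Gaussian process $Z_2^{(q-1)}$ has variance at most $h(t)\le C\rho$, and its increments have variance at most $|t-t'|$. Dudley's bound and Gaussian concentration show that its absolute supremum exceeds $C\rho^{1/2}(1+y)$ with probability at most $e^{-y^2/2}$. Hence
$$
|Z(t)|\le C(1+y)G(t,t)^{1/2}\quad\text{for all }|t-x|\le\rho/2,
$$
except on an event of probability at most $2e^{-y^2/2}$.

The sets $\{t\in[0,1]:|t-x|<r(x)/4\}$ cover $[0,1]$. In a minimal finite subcover, no point belongs to more than two sets. Each set is either all of $[0,1]$ or, by (A1) and Lemma 1(b), carries an integral of $1/h$ of at least $c$. By Lemma 1(c), the subcover has at most $1+C\lambda^{-1/(2q)}$ members. A union bound proves (8). □

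### A.6 Proof of Theorem 3

(a) The upper bound follows from (7) and (9). For the lower bound, put $u=G(x,\cdot)$ and $h=h(x)$. By (A11) and (A12),
$$
|u^{(q-1)}(t)-u^{(q-1)}(t')|\le V_x(g_x)\min(1,|t-t'|/h)\le CG(x,x)^{1/2}h^{1/2-\alpha}|t-t'|^\alpha.
$$
Define
$$
f_1=c_1\min\{1,\Lambda(x)^{1/2}\}\,\sigma\{N\lambda G(x,x)\}^{-1/2}u.
$$
For a sufficiently small constant $c_1\le1/2$, we have $f_1\in\mathcal F(s,L)$. Since $\int u^2d\mu\le G(x,x)$,
$$
\sum_if_1(x_i)^2\le\sigma^2/4,\qquad f_1(x)^2=c_1^2\min\{1,\Lambda(x)\}v(x).\tag{A20}
$$
The laws of the data under $f=0$ and $f=f_1$ are therefore at total variation distance at most $1/4$. Le Cam's two-point inequality gives $\mathcal R(x)\ge3f_1(x)^2/32$.

By Lemma 1(a), if $\lambda$ is multiplied by $a>1$, then $\Lambda(x)$ is multiplied by a number between $a^{\min(1,2\alpha)}$ and $a^{\max(1,2\alpha)}$. Thus $\Lambda(x)$ is continuous and strictly increasing in $\lambda$, with range $(0,\infty)$.

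(b) First let $s\le q-1$, so that $m\le q-1$. Take $N=q$, $\sigma=1$, $x=0$ and $f=0$, with design
$$
x_i=i/q\quad(i<q),\qquad x_q=x_{q-1}+\delta.
$$
For every $\lambda$, the smoothing spline is the interpolating polynomial of degree $q-1$. Its weight on $Y_q$ at $x=0$ is unbounded as $\delta\to0$, and so is its variance. Polynomial interpolation at the first $m$ points shows that $\mathcal R(0)$ remains bounded.

Now let $s>q$, so that $m\ge q+1$ and $f(t)=t^q$ belongs to $\mathcal F(s,1)$. Take $N=m$, $x_i=i\delta$, $\sigma=\delta^s$ and $x=M\delta$, where $M>m$ is fixed below. Polynomial extrapolation of degree $m-1$ gives $\mathcal R(x)=O(\delta^{2s})$ as $\delta\to0$.

The smoother matrix is a contraction. Hence $E(\hat f)$ is the natural spline interpolant of a vector whose norm is $O(\delta^q)$, uniformly in $\lambda$. It is a polynomial of degree at most $q-1$ to the right of $m\delta$. Rescaling the design to $1,\dots,m$ gives
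$$
|E\{\hat f(M\delta)\}|\le C_m\delta^qM^{q-1},
$$
where $C_m$ does not depend on $\lambda$, $\delta$ or $M$. Choose $M>\max(m,C_m+1)$. The absolute bias is then at least $\delta^q$ for all $\lambda$, and the risk ratio is at least a constant multiple of $\delta^{2q-2s}$, which tends to infinity.

(c) Take $K=1$, $N=p+2$ and $x_i=(i-1)/(p+1)$. Since $q\ge2$, we have $\mathcal E(t,\rho)=0$ for all $t$ and all $\rho<1/(2p+2)$. By Lemma 1(b), $k_q\ge c$ for every $\lambda$.

Choose a polynomial $f\in\mathcal F(s,1)$ whose values at the design points are a nonzero multiple of $(-1)^i\binom{p+1}{i-1}$. This vector is orthogonal to the values of every polynomial of degree at most $p$. Thus $E(\hat f)=0$ for every $\lambda$, and the risk at $x_1$ is at least $f(x_1)^2>0$. The estimator $Y_1$ shows that $\mathcal R(x_1)\le\sigma^2$. □

### A.7 Proofs of the corollaries

In Corollary 1, $\Lambda\equiv1$. The risk statement follows from Theorem 3(a), and the coverage statements follow from (7), (8) and (9). For the length bound we use the two-point argument of Low (1997). By (A20), an interval with coverage at least $1-\eta$ contains both $0$ and $f_1(x)$ with probability at least $1-2\eta-1/4\ge1/4$ under $f=0$. Its expected length is therefore at least $f_1(x)/4\ge c\,v(x)^{1/2}$.

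Corollary 2(a) follows from the first bound in Lemma 1(c). For (b), the second bound shows that each knot interval $I$ satisfies
$$
\int_Ih^{-1}\le\delta,\qquad\delta=C\lambda^{-1/(2q)}/K.
$$
With $h_0=\min_Ih$, inequality (A1) gives $|I|/(2h_0+2|I|)\le\delta$. If $\delta\le1/4$, then $|I|\le4\delta h_0$, so $k_q\ge1/(4\delta)$.

For Corollary 3, choose $c_0\le1$ so that, by (9), the absolute bias is at most $v(x)^{1/2}$ whenever $\Lambda(x)\le c_0$. Let $j^*$ be the largest index with $\Lambda_j(x)\le c_0$. Doubling $\lambda$ multiplies $\Lambda$ by at most four, so $\Lambda_{j^*}(x)\ge c_0/4$. Theorem 3(a) then gives $v_{j^*}(x)\le C\mathcal R(x)$.

With probability at least $1-\eta$, we have $|\hat f_j(x)-E\{\hat f_j(x)\}|\le\zeta v_j(x)^{1/2}$ for all $j$. Since $\zeta\ge1$, the first $j^*$ intervals then all contain $f(x)$, and so $\hat\jmath\ge j^*$. Both $\tilde f(x)$ and $f(x)$ lie in the interval with index $j^*$. Hence $|\tilde f(x)-f(x)|\le4\zeta v_{j^*}(x)^{1/2}$. □
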